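\documentclass[aps,prd,amsmath,amssymb]{revtex4-1}
\newcommand{\pin}{\phi^{\mathrm{in}}}
\newcommand{\pup}{\phi^{\mathrm{up}}}
\newcommand{\Lin}{L^{\mathrm{in}}}
\newcommand{\Lup}{L^{\mathrm{up}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Massive scalar radiation from a plunge into a Schwarzschild black hole:\\
Quasibound-state expansion and breakdown of the $t^{-5/6}$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically the early- and late-time radiation of a scalar charge plunging into a Schwarzschild black hole from the innermost stable circular orbit, for every field mass $\mu>0$ and every multipole. Our main tool is an exact form of the Green's function near the frequency $\mu$, obtained by continuing the radial equation to negative radius. We show that (i) the early signal follows the orbital phase to all orders in $1/t$, and its amplitude vanishes at infinitely many masses just above the threshold; (ii) each late partial waveform, tail included, equals an explicit regularized sum over quasibound states, up to an error smaller than any power of $1/t$; (iii) its tail is $t^{-5/6}$ in general, but $t^{-1/6}$ at the threshold mass; and (iv) away from the threshold masses, the band-limited signal summed over all multipoles obeys the $t^{-5/6}$ law in mean square, with an explicit constant, but violates it pointwise.
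\end{abstract}

\maketitle

\section{Introduction}

Besides its quasinormal modes, a massive field around a black hole (BH) has infinitely many long-lived quasibound states (QBSs), whose frequencies accumulate at the field mass $\mu$. They have no massless counterpart, so their excitation by an infalling body is a natural signature of a massive graviton or a light scalar.

D\'ecanini, Folacci and Ould El Hadj \cite{DFO} studied this excitation for a scalar charge plunging from the innermost stable circular orbit (ISCO), which has orbital frequency $\Omega$. They computed the $(\ell,m)=(2,2)$ waveform numerically for two nonzero masses. They identified a threshold mass $\mu_c=m\Omega$, found that the amplitude of the early, adiabatic phase decreases with $\mu$, and observed QBS lines in the spectrum. Ould El Hadj \cite{OEH} extended the computation to the massive spin-2 field, again numerically, and found a resonant amplification of the even dipole. Here we solve the early- and late-time parts of the scalar problem analytically. The closest analytical results concern localized Cauchy data:

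\begin{itemize}
\item[$-$] For fixed $\ell$, Koyama and Tomimatsu \cite{KT} predicted an oscillating $t^{-5/6}$ tail. Pasqualotto, Shlapentokh-Rothman and Van de Moortel \cite{PSV} proved this rate, obtained the profile as an infinite series, and bounded the error by $O(t^{-1+\delta})$. QBS poles and the tail are usually treated as separate contributions to the Green's function \cite{Barranco,Chen}.

\item[$-$] For the sum over all $\ell$, Shlapentokh-Rothman and Van de Moortel \cite{SV} bounded the field on compact sets by $t^{-5/6+\delta}$ times a Sobolev norm of the data. They obtained $\delta=1/23$, and every $\delta>0$ if the exponent pair conjecture holds.
\end{itemize}

These results do not cover the plunge, whose source has been active since $t=-\infty$. This is what makes a $t^{-1/6}$ tail possible at $\mu=\mu_c$. Away from $\mu_c$ we find the leading profile of Ref.~\cite{PSV}, and we go beyond it by reconstructing the waveform from the QBSs alone, to all orders in $1/t$. For the multipolar sum we obtain the exact mean-square asymptotics, with no loss in the exponent and no conjecture. We also prove that the pointwise bound with $\delta=0$ is false, both for the plunge and for Cauchy data.

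Our form of the Green's function is an exact version of the approximate one in Ref.~\cite{PSV}. It is modeled on quantum defect theory \cite{Seaton} and on the classical connection formulas for Whittaker functions, and its proof uses complex scaling \cite{Simon} and Agmon weights \cite{Agmon}. A different exact quantization condition for QBSs, based on Seiberg-Witten theory, is given in Ref.~\cite{Ge}.

The plan is the following. In Sec.~\ref{sec2} we set up the model and obtain the Green's function near $\omega=\mu$. In Sec.~\ref{sec3} we treat in turn the adiabatic phase, the late-time phase, the QBSs and the multipolar waveform. The Conclusion summarizes the results and their limits. Three appendixes contain the construction of an auxiliary radial solution, the large-$\ell$ estimates and the summation over multipoles.

We set $\hbar=c=G=1$, and in estimates we take the BH mass $M$ as the unit. The symbol $O(t^{-\infty})$ means $O(|t|^{-N})$ for every $N$. Constants $c,C>0$ may change from line to line. They depend on $\mu$ and on the observer and, in the main text, on $\ell$.

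\section{The solution of the wave equation and its structure at threshold}
\label{sec2}

\subsection{The model}

Let $f=1-2M/r$ and $r_*=r+2M\ln(r/2M-1)$. As in Ref.~\cite{DFO}, the field obeys
\begin{equation}
(\Box-\mu^2)\Phi=-q\int d\tau\,\frac{\delta^4(x-x_p(\tau))}{\sqrt{-g}},\qquad q\neq0,
\end{equation}
and the particle follows the equatorial plunge geodesic with the energy and angular momentum of the ISCO. In terms of $\zeta=(6M/r_p-1)^{1/2}$,
\begin{equation}
d\tau=\frac{36M\,d\zeta}{\zeta^2(1+\zeta^2)^2},\qquad
dt_p=\frac{2\sqrt2\,d\tau}{2-\zeta^2},\qquad
d\varphi_p=\frac{2\sqrt3\,d\zeta}{\zeta^2}.
\end{equation}
We take $t_p$ and $\varphi_p$ odd in $\zeta$. Then $t_p=-36\sqrt2M/\zeta+O(\zeta)$ and $\varphi_p-\Omega t_p=O(\zeta)$, where $\Omega=1/(6\sqrt6M)$. Hence $r_p$ and $\varphi_p-\Omega t$ are analytic functions of $1/t$ near $t=-\infty$, and $r_p=6M+O(t^{-2})$. The observer is at a fixed radius $r>6M$.

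\subsection{Regge-Wheeler equation and Green's function}

Write $\Phi=r^{-1}\sum_{\ell m}\phi_{\ell m}Y_{\ell m}$ and let a prime denote $d/dr_*$. The homogeneous radial equation is
\begin{equation}\label{RW}
\phi''+(\omega^2-V)\phi=0,\qquad
V=f\left[\mu^2+\frac{\ell(\ell+1)}{r^2}+\frac{2M}{r^3}\right].
\end{equation}
We use the Wronskian $W[\phi_1,\phi_2]=\phi_1\phi_2'-\phi_1'\phi_2$ and, for real $\omega$, the conserved flux $J[\phi]=\im(\bar\phi\phi')$.

The ingoing solution is $\pin_\omega=e^{-i\omega r_*}\hat\phi$, where
\begin{equation}\label{volterra}
\hat\phi(r_*)=1+\int_0^\infty dy\,\frac{e^{2i\omega y}-1}{2i\omega}\,(V\hat\phi)(r_*-y).
\end{equation}
Since $V=O(e^{r_*/2M})$, iteration shows that $\hat\phi$ is holomorphic for $\im\omega>-1/4M$. It also shows that all derivatives of $\hat\phi$ in $\omega$ and $r_*$ are bounded for real $\omega$ and bounded $r$. For real $\omega\ne0$ we have $J[\pin]=-\omega$, so $\pin$ has no zeros.

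Let $\pup$ be the solution which is outgoing ($|\omega|>\mu$) or decaying ($|\omega|<\mu$) at infinity, and let $\Lin$ and $\Lup$ denote the logarithmic derivatives $\phi'/\phi$. The retarded waveform is
\begin{equation}\label{wave}
\phi_{\ell m}(t,r)=\frac1{2\pi}\int d\omega\,e^{-i\omega t}H(\omega)Z_{\ell m}(\omega),
\end{equation}
with
\begin{align}
H&=-\frac{\pup(r)}{W[\pin,\pup]}=\frac1{\pin(r)\,[\Lin(r)-\Lup(r)]},\label{H}\\
Z_{\ell m}&=q\,\bar Y_{\ell m}(\tfrac\pi2,0)\int\frac{d\tau}{r_p}\,\pin_\omega(r_p)\,e^{i(\omega t_p-m\varphi_p)}.\label{Z}
\end{align}
For $\omega>0$ we have $\im\Lin=-\omega/|\pin|^2$ and $\im\Lup\ge0$. Therefore
\begin{equation}\label{unit}
|H(\omega)|\le|\pin_\omega(r)|/\omega .
\end{equation}
At $\omega=0$ the Wronskian is nonzero because $V>0$. Thus $H$ is locally bounded, and since Eq.~(\ref{RW}) has no square-integrable solution, the contour in Eq.~(\ref{wave}) can be placed on the real axis. There $H(-\omega)=\overline{H(\omega)}$, $H$ is smooth for $\omega\neq\pm\mu$, and its derivatives grow at most polynomially at large $|\omega|$ (Appendix~\ref{appA}).

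\subsection{Source due to the plunging particle}

Equation~(\ref{Z}) can be written $Z_{\ell m}=\int dt\,e^{i(\omega-m\Omega)t}\,b(t,\omega)$, where
\begin{equation}
b(t,\omega)=q\,\bar Y_{\ell m}(\tfrac\pi2,0)\,\frac{d\tau}{dt}\,\frac{\pin_\omega(r_p)}{r_p}\,e^{-im(\varphi_p-\Omega t)}.
\end{equation}
This function is analytic in $1/t$ near $t=-\infty$, with limit
\begin{equation}
b_0(\omega)=q\,\bar Y_{\ell m}(\tfrac\pi2,0)\,\frac{\pin_\omega(6M)}{6\sqrt2M}.
\end{equation}
The source vanishes for odd $\ell+m$. From now on $\ell+m$ is even, so that $b_0\neq0$ on the real axis.

We split $b=b^{e}+b^{l}$ with a smooth step in $t$, so that $b^e=0$ for $t\geq0$ and $b^l=0$ for $t\le-M$. The waveform is defined by switching the source on slowly: we replace $b^e$ by $e^{\eta t}b^e$ and let $\eta\to0^+$.

In the late part we use $u=t_p-r_*(r_p)$ as the variable. Since $d\tau/du=O(e^{-u/4M})$ with all its derivatives, this part is holomorphic for $\im\omega>-1/4M$ and is a Schwartz function on the real axis. The early part is holomorphic for $-1/4M<\im\omega<0$. Integration by parts shows that it is smooth up to the real axis for $\omega\neq m\Omega$, and rapidly decreasing there.

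For small $y=\omega-m\Omega$ with $\im y\le0$, split the time integral at $|t|=1/|y|$ and integrate by parts in the outer piece. This gives
\begin{equation}\label{Zsing}
Z_{\ell m}=\frac{b_0(m\Omega)}{iy}+O(\ln|y|),\qquad
|\partial_\omega^kZ_{\ell m}|\le C_k|y|^{-1-k}.
\end{equation}
The second bound also holds for $\eta>0$, uniformly in $\eta$.

\subsection{Exact form of the Green's function near threshold}

Let $z=\omega^2-\mu^2$. For $0<\omega<\mu$ we take $\arg z=-\pi$ and define
\begin{equation}
x=\mu-\omega,\qquad k=\sqrt{\mu^2-\omega^2},\qquad
\nu=\frac{M(2\omega^2-\mu^2)}{k}=\frac{M\mu^{3/2}}{\sqrt{2x}}\,[1+O(x)].
\end{equation}
In Appendix~\ref{appA} we construct a solution $\phi^+$ of Eq.~(\ref{RW}) with three properties.
\begin{enumerate}
\item[(P1)] It is holomorphic in $z$ for $-7\pi/6\le\arg z\le\pi/6$, and all its $z$ derivatives have limits as $z\to0$. In particular, it is smooth across $\omega=\mu$.
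\item[(P2)] It is proportional to $\pup$ for $0\le\arg z\le\pi/6$, and $J[\phi^+]>0$ at $z=0$.
\item[(P3)] For small real $z<0$, $\phi^+\sim c_0\,e^{i\pi\nu}r^{-\nu}e^{kr}$ as $r\to+\infty$, with $c_0$ real.
\end{enumerate}

Put $\phi^-(z)=\overline{\phi^+(\bar z)}$ for $z$ near the negative axis. By (P3), the growing exponential cancels in $\phi^+-e^{2\pi i\nu}\phi^-$. This combination is not zero, because $J[\phi^+]>0$ makes $\phi^+$ and $\phi^-$ independent. Hence, for small $x>0$ and without approximation,
\begin{equation}\label{exactup}
\pup\propto\phi^+-e^{2\pi i\nu}\phi^- .
\end{equation}
Define
\begin{equation}
W_\pm=W[\pin,\phi^\pm],\qquad H^+=-\frac{\phi^+(r)}{W_+},\qquad
\gamma=\frac{W_-}{W_+},\qquad a=\frac{W[\phi^-,\phi^+]}{W_+^2}.
\end{equation}
The three solutions satisfy $W_+\phi^--W_-\phi^+=W[\phi^-,\phi^+]\,\pin$. For real $\omega$, $W[\phi^-,\phi^+]=2iJ[\phi^+]$, and taking the flux of both sides gives $|W_+|^2-|W_-|^2=4\omega J[\phi^+]>0$. Inserting Eq.~(\ref{exactup}) into Eq.~(\ref{H}) and using the same identity, we obtain
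\begin{equation}\label{exact}
D\equiv H-H^+=\pin_\omega(r)\,\frac{a\,e^{2\pi i\nu}}{1-\gamma\,e^{2\pi i\nu}}\quad(\omega<\mu),
\qquad D=0\quad(\omega>\mu).
\end{equation}

The functions $a$ and $\gamma$ are holomorphic for small $x$ with $|\arg x|\le\pi/8$, and all their derivatives are bounded there. The whole singularity at $\omega=\mu$ is thus carried by the elementary function $\nu$. At $\omega=\mu$,
\begin{equation}\label{grey}
\mathcal T_\ell\equiv1-|\gamma|^2=2\mu|a|,\qquad 0<\mathcal T_\ell\le1-e^{-8\pi M\mu}.
\end{equation}
Here $\mathcal T_\ell$ is the greybody factor at threshold. The upper bound, which shows that $\gamma\neq0$, is proved in Appendix~\ref{appA}.

\section{Waveforms produced by the plunging particle}
\label{sec3}

\subsection{Decomposition of the waveform}
\label{decomp}

Choose $x_0>0$ small, so that $[\mu-2x_0,\mu)$ contains no multiple of $\Omega$. Let $\chi_1$ be a smooth step, equal to $0$ for $\omega\le\mu-2x_0$ and to $1$ for $\omega\ge\mu-x_0$. Define $H^s=(1-\chi_1)H+\chi_1H^+$ for $\omega\geq0$, and extend it to $\omega<0$ by conjugation. This function is smooth on the whole real line, and
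\begin{equation}\label{split}
\phi_{\ell m}=\phi^s_{\ell m}+\psi_{\ell m}+(-1)^m\bar\psi_{\ell,-m},\qquad
\psi_{\ell m}=\frac1{2\pi}\int d\omega\,e^{-i\omega t}\chi_1DZ_{\ell m}.
\end{equation}
Here $\phi^s_{\ell m}$ is Eq.~(\ref{wave}) with $H^s$ in place of $H$.

Consider first $\phi^s_{\ell m}$. The late part of the source and the frequencies away from $m\Omega$ contribute Schwartz functions of $t$. With a cutoff $\chi_2$ equal to $1$ near $y=0$, what remains is
\begin{equation}\label{smooth}
e^{-im\Omega t}\int ds\,\mathcal G(s,t+s),\qquad
\mathcal G(s,t')=\frac1{2\pi}\int dy\,e^{iys}\chi_2(y)\,H^s(m\Omega+y)\,b^e(t',m\Omega+y).
\end{equation}
The kernel is rapidly decreasing in $s$, uniformly in $t'$, and vanishes for $t'\ge0$. Hence
\begin{equation}\label{smoothlate}
\phi^s_{\ell m}=O(t^{-\infty})\qquad(t\to+\infty).
\end{equation}

For $\psi_{\ell m}$, we expand Eq.~(\ref{exact}) as a geometric series:
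\begin{equation}\label{echo}
\psi_{\ell m}=\frac1{2\pi}\sum_{j\ge1}\int_{\omega<\mu}d\omega\,A_j\,e^{iS_j},\qquad
A_j=\chi_1\,a\,\gamma^{j-1}\pin_\omega(r)Z_{\ell m},\qquad S_j=2\pi j\nu-\omega t.
\end{equation}
By Eq.~(\ref{Zsing}), $|(x\partial_x)^kA_j|\le C_k\,j^k\gamma_0^{\,j}/x$ for some $\gamma_0<1$. This holds uniformly in $\eta$, even if $\mu=m\Omega$. Wherever $|\partial_\omega S_j|\ge c(|t|+jx^{-3/2})$, each integration by parts gains a factor
\begin{equation}\label{gain}
\frac{C}{x|t|+jx^{-1/2}}\le C\min(|t|^{-1/3},x^{1/2})\le C|t|^{-1/6}x^{1/4}.
\end{equation}
Such a region therefore contributes $O(t^{-\infty})$ after summation over $j$. The powers of $x$ remove the boundary terms at $x=0$ and justify the limit $\eta\to0$.

For $t<0$ this region is the whole range of integration. For $t>0$ it is the complement of $[x_j/2,2x_j]$, where
\begin{equation}\label{xj}
x_j=\frac\mu2\left(\frac{2\pi jM}{t}\right)^{2/3}.
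\end{equation}
Physically, $x_j$ is the binding energy of a particle of mass $\mu$ which completes $j$ Kepler orbits in the time $t$.

\subsection{The adiabatic phase}

\emph{Result 1. For every $\mu>0$, as $t\to-\infty$,}
\begin{equation}\label{early}
\phi_{\ell m}\sim e^{-im\Omega t}\sum_{k\ge0}\frac{i^k}{k!}\,
\partial_t^k\partial_\omega^k\big[H^s(\omega)\,b(t,\omega)\big]_{\omega=m\Omega}.
\end{equation}
\emph{In particular, $\phi_{\ell m}=H^s(m\Omega)\,b_0(m\Omega)\,e^{-im\varphi_p(t)}+O(t^{-2})$.}

Indeed, the last two terms of $\phi_{\ell m}$ in Eq.~(\ref{split}) are $O(t^{-\infty})$ by Eq.~(\ref{gain}). In Eq.~(\ref{smooth}) we apply Taylor's formula to the second argument of $\mathcal G$. The $k$th derivative is $O(|t|^{-k-1})$ for $k\geq1$, and integration against $s^k$ gives $(i\partial_y)^k$ at $y=0$. This is Eq.~(\ref{early}). Note that $H^s=H$ near $m\Omega$ unless $\mu=|m|\Omega$.

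Thus no QBS frequency appears at any order, on either side of the threshold. The QBS line found in the adiabatic phase in Ref.~\cite{DFO} does not belong to the limit $t\to-\infty$. On a finite time window such a line can come from the finite starting time, from the crossing of a QBS frequency by $m\,d\varphi_p/dt$, or from sampling in $\omega$. We have not determined which applies there.

We next consider the amplitude $\mathcal A(\mu)=|H(m\Omega)b_0(m\Omega)|$ for $m\ge1$ and $\mu\ne\mu_c$.

\emph{Result 2. The amplitude satisfies}
\begin{equation}\label{ampl}
0\le\mathcal A\le\frac{\sqrt3}{m}\,\big|q\,Y_{\ell m}(\tfrac\pi2,0)\,\pin_{m\Omega}(6M)\,\pin_{m\Omega}(r)\big|.
\end{equation}
\emph{Each bound is attained at infinitely many masses, which accumulate at $\mu_c$ from above.}

The inequality is Eq.~(\ref{unit}). For $\mu>\mu_c$ the solution $\pup$ is real, so $\Lup(r)=\cot\theta$ with $\theta$ real and continuous in $\mu$. At $\mu=\mu_c$, Eq.~(\ref{RW}) is oscillatory at infinity, because $\omega^2-V\sim2M\mu^2/r$. The number of nodes of $\pup$ beyond $r$ therefore diverges as $\mu\downarrow\mu_c$, and so does $|\theta|$. Consequently $\sin\theta=0$ and $\cot\theta=\re\Lin$ both occur infinitely often. By Eq.~(\ref{H}), they give the lower and the upper bound.

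The decrease with mass reported in Ref.~\cite{DFO} is therefore not monotonic, and $\mathcal A$ has no limit as $\mu\downarrow\mu_c$. The peaks are the orbital resonances known from Ref.~\cite{Cardoso}.

\subsection{The late-time phase}

By Eqs.~(\ref{split}) and (\ref{smoothlate}), the late waveform is determined by $\psi_{\ell,\pm m}$.

\emph{Result 3. Evaluate $a$, $\gamma$, $\pin$ and $b_0$ at $\omega=\mu$. As $t\to+\infty$, if $\mu\neq m\Omega$,}
\begin{equation}\label{tail}
\psi_{\ell m}=a\,\pin(r)Z_{\ell m}(\mu)\,e^{-i\mu t+i\pi/4}
\sum_{j\ge1}\gamma^{j-1}\sqrt{\frac{x_j}{3\pi t}}\;e^{3ix_jt}+O(t^{-7/6}).
\end{equation}
\emph{If $\mu=m\Omega$,}
\begin{equation}\label{crit}
\psi_{\ell m}=i\,a\,\pin(r)\,b_0\,e^{-i\mu t+i\pi/4}
\sum_{j\ge1}\frac{\gamma^{j-1}\,e^{3ix_jt}}{\sqrt{3\pi x_jt}}+O(t^{-1/2}).
\end{equation}

To prove this, we need only the intervals $[x_j/2,2x_j]$ in Eq.~(\ref{echo}). Those with $j>t^{1/10}$ are negligible because of the factor $\gamma_0^{\,j}$. In the others we put $x=x_jy$, so that
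\begin{equation}
S_j=-\mu t+x_jt\,(y+2y^{-1/2})+O(j^{4/3}t^{-1/3}),
\end{equation}
with the same bound for the $y$ derivatives of the remainder. The bracket has a single stationary point $y=1$, with value $3$ and second derivative $3/2$. The large parameter is $x_jt\geq ct^{1/3}$. The method of stationary phase gives
\[
A_j(\mu-x_j)\sqrt{x_j/3\pi t}\;e^{-i\mu t+3ix_jt+i\pi/4},
\]
with an error smaller by $t^{-1/3}$ times a power of $j$. These errors are summable. Finally, $Z_{\ell m}(\mu-x_j)$ equals $Z_{\ell m}(\mu)+O(x_j)$ in the first case and $ib_0/x_j+O(\ln t)$ in the second.

The series in Eqs.~(\ref{tail}) and (\ref{crit}) are $t^{-5/6}$ and $t^{-1/6}$, respectively, times nonzero almost periodic functions of $t^{1/3}$. The first is the profile of Ref.~\cite{PSV}. In the second, the prefactor never vanishes. Hence \emph{at the threshold mass the waveform decays exactly at the rate $t^{-1/6}$}.

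The prefactor of Eq.~(\ref{tail}) vanishes at most for isolated masses. To see this, regard $Z_{\ell m}(\omega=\mu)$ as a function of $\mu$. It is holomorphic for $-1/4M<\im\mu<0$. It continues across the real axis away from $m\Omega$, because the time contour can be rotated near $t=-\infty$. It diverges at $m\Omega$, as in Eq.~(\ref{Zsing}), so it is not identically zero.

\subsection{Excitation of the QBSs}

The QBS frequencies near $\mu$ are the poles of Eq.~(\ref{exact}). They solve the exact condition
\begin{equation}\label{quant}
s(\omega_n)=n,\qquad s(\omega)=\nu(\omega)+\frac{\ln\gamma(\omega)}{2\pi i}.
\end{equation}
As a function of $x^{-1/2}$, $s$ is linear plus a term whose derivative tends to zero. There is thus exactly one simple root for each integer $n$ above some $n_0$, and
\begin{equation}
\omega_n=\mu-\frac{M^2\mu^3}{2\,[n-\ln\gamma(\mu)/2\pi i]^2}+O(n^{-4}),\qquad
\im\omega_n\sim\frac{M^2\mu^3\ln(1-\mathcal T_\ell)}{4\pi n^3}.
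\end{equation}

\emph{Result 4. Let $w(y)=\exp(-e^{-y}/y)$. For every $\mu>0$, as $t\to+\infty$,}
\begin{equation}\label{QBS}
\psi_{\ell m}=\sum_{n\ge n_0}w\big((\mu-\omega_n)M^{1/4}t^{3/4}\big)\,
\mathcal C_{\ell mn}\,\pin_{\omega_n}(r)\,e^{-i\omega_nt}+O(t^{-\infty}),\qquad
\mathcal C_{\ell mn}=\left[\frac{a\,Z_{\ell m}}{2\pi\gamma\,\partial_\omega s}\right]_{\omega_n}.
\end{equation}
\emph{As $n\to\infty$, with $a$, $\gamma$ and $b_0$ evaluated at $\omega=\mu$,}
\begin{equation}\label{coeff}
n^3\mathcal C_{\ell mn}\to\frac{M^2\mu^3\,a\,Z_{\ell m}(\mu)}{2\pi\gamma}\quad(\mu\ne m\Omega),\qquad
n\,\mathcal C_{\ell mn}\to\frac{i\,a\,b_0}{\pi\gamma}\quad(\mu=m\Omega).
\end{equation}

The factor $w$ is a smooth cutoff at $n\sim t^{3/8}$. For $|\arg y|\le\pi/8$ it is bounded together with all $(y\partial_y)^kw$, vanishes to infinite order at $0$, and tends to $1$ exponentially at infinity. The proof has three steps.

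First, insert $w(xt^{3/4})$ into the integral for $\psi_{\ell m}$. The estimate (\ref{gain}) is unaffected. On the stationary intervals $xt^{3/4}\ge ct^{1/12}$, so $1-w=O(t^{-\infty})$ there. The total change is therefore $O(t^{-\infty})$. The new integral converges absolutely at $\eta=0$.

Second, deform the contour. Follow the real axis up to a fixed small $x=x_*<x_0$, go down vertically to the ray $\arg x=\pi/8$ without meeting a pole, and follow this ray to $\omega=\mu$. Equation~(\ref{exact}) reads
\[
D=\frac a\gamma\,\pin\,\frac{e^{2\pi is}}{1-e^{2\pi is}} .
\]
It is bounded on the ray, where $\im s\to-\infty$. It is also uniformly bounded on the arcs $\re s=n+1/2$, which shrink to the point $\mu$. Cauchy's theorem thus applies, and the residues give the sum in Eq.~(\ref{QBS}). The choice of $n_0$ is immaterial, since each term decays exponentially.

Third, estimate the new contour. On the real and vertical pieces, integrate by parts against $e^{-i\omega t}$. The boundary terms cancel at the corner and are exponentially small at the lower end, so these pieces give $O(t^{-\infty})$. For every $N\geq1$, the ray contributes at most
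\[
C_N\int_0^\infty\frac{d|x|}{|x|}\,(|x|t^{3/4})^N e^{-t|x|\sin(\pi/8)}=O(t^{-N/4}).
\]
This proves Eq.~(\ref{QBS}). Equation~(\ref{coeff}) follows from $\partial_\omega s\sim n^3/(M^2\mu^3)$ and Eq.~(\ref{Zsing}).

No separate branch-cut term is needed in Eq.~(\ref{QBS}): the tails (\ref{tail}) and (\ref{crit}) are interference patterns of the QBSs. Except possibly at isolated masses, the plunge excites every sufficiently high overtone. At the threshold mass the coefficients are enhanced by a factor of order $n^2$.

\subsection{The multipolar waveform}

We finally sum over $(\ell,m)$ for a detector of finite, arbitrarily large bandwidth. Let $\phi^\chi_{\ell m}$ be Eq.~(\ref{wave}) with an extra factor $\chi(\omega)$, where $\chi$ is smooth, even, compactly supported and equal to $1$ on $[-\mu,\mu]$. The filter affects only $\phi^s_{\ell m}$, so it changes each late partial waveform by $O(t^{-\infty})$. Put
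\begin{equation}
P(t)=\sum_{\ell,m}|\phi^\chi_{\ell m}(t,r)|^2=r^2\int_{S^2}|\Phi^\chi|^2 .
\end{equation}

\emph{Result 5. If $\mu$ is not a multiple of $\Omega$, then}
\begin{equation}\label{mean}
\lim_{t\to\infty}t^{2/3}\int_t^\infty P(t')\,dt'
=\frac{(2\pi M)^{2/3}}{8\pi\mu}\sum_{\ell,m}\mathcal T_\ell^2\,
\big|\pin_{\mu}(r)Z_{\ell m}(\mu)\big|^2\sum_{j\ge1}j^{2/3}(1-\mathcal T_\ell)^{j-1},
\end{equation}
\emph{and this limit is finite and positive. Nevertheless,}
\begin{equation}\label{unb}
\limsup_{t\to\infty}\,t^{5/3}P(t)=\infty .
\end{equation}

The proof is given in Appendix~\ref{appC}. By Markov's inequality, Eq.~(\ref{mean}) implies that $P\le\lambda(t)\,t^{-5/3}$ outside a set of times of density zero, however slowly $\lambda(t)$ tends to infinity. Equation~(\ref{unb}) comes from rare times at which many terms of Eq.~(\ref{tail}) are in phase for a high multipole. The same mechanism rules out $\delta=0$ in the estimate of Ref.~\cite{SV}.

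\section{Conclusion and perspectives}

The exact formula (\ref{exact}) has allowed us to describe both ends of the plunge signal for all masses and multipoles:

\begin{itemize}
\item[$-$] The adiabatic signal follows the orbital phase to all orders. Its amplitude oscillates infinitely often between zero and the bound (\ref{ampl}) as the mass approaches the threshold from above.
\item[$-$] The late partial waveform is the regularized QBS sum (\ref{QBS}), to all orders in $1/t$.
\item[$-$] For generic masses the excitation coefficients fall as $n^{-3}$ and the tail as $t^{-5/6}$. At the threshold mass they fall as $n^{-1}$ and $t^{-1/6}$.
\item[$-$] After summation over multipoles, the $t^{-5/6}$ law holds in mean square and fails pointwise.
\end{itemize}

These statements are asymptotic, and we have not estimated when they set in. For light fields the first QBSs live extremely long, and the power laws can only be expected afterwards. The quasinormal ringdown is contained in our error terms. The $t^{-1/6}$ law refers to the geodesic that leaves the ISCO in the infinite past, and a finite starting time eventually restores $t^{-5/6}$. Equation~(\ref{mean}) is proved for band-limited signals only, and we do not settle the pointwise bound $t^{-5/6+\delta}$ for arbitrarily small $\delta$.

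The continuation to negative radius relies mainly on the Coulomb form of the potential at large $|r|$. We expect it to extend to the coupled spin-2 equations of Ref.~\cite{OEH}.

\appendix

\section{Construction of the solution $\phi^+$}
\label{appA}

\subsection{Existence and smoothness}

With $\xi=\ln r$ and $v=(f/r)^{1/2}\phi$, Eq.~(\ref{RW}) becomes $v_{\xi\xi}=Uv$, where
\begin{equation}\label{U}
U=\left[\frac14+\frac{\ell(\ell+1)}f-\frac{M^2}{r^2f^2}\right]-\frac{2M\mu^2r}{f^2}-\frac{zr^2}{f^2}.
\end{equation}
Let $z\neq0$ be bounded, with $-7\pi/6\le\arg z\le\pi/6$. We use a contour $\xi=\sigma+i\alpha(\sigma)$ that starts at a real point $r_0\ge6M$. The angle $\alpha$ is zero up to a large radius, then grows with a small slope to $2\pi/3$, and then stays constant. The equation is associated with the form
\begin{equation}
B(v_1,v_2)=\int d\sigma\left[\xi_\sigma^{-1}\,\partial_\sigma v_1\,\partial_\sigma\bar v_2+\xi_\sigma U\,v_1\bar v_2\right].
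\end{equation}

On the final ray, the three terms of Eq.~(\ref{U}) have arguments as close as we wish to $0$, $-\pi/3$ and $\arg z+\pi/3$. For each $z$, these three values lie in an interval of length $5\pi/6$. On the bounded part of the contour the first term dominates when $\ell$ is large, and both coefficients of $B$ then have small argument. For the finitely many other values of $\ell$, we start the contour on the ray. In all cases there is a phase $\vartheta$ such that
\begin{equation}\label{coercive}
\re\,e^{i\vartheta}B(v,v)\ge c\|v\|^2,\qquad
\|v\|^2=\int d\sigma\left\{|\partial_\sigma v|^2+\left[(\ell+1)^2+|r|+|zr^2|\right]|v|^2\right\}.
\end{equation}
The constant is independent of $z$ and $\ell$, and $B$ is bounded in this norm.

The Lax-Milgram lemma gives a unique solution of finite norm with $v=1$ at the initial point. It is holomorphic in $z$. Conjugation by the weight $e^{\kappa|r|^{1/2}}$ changes $B(v,v)$ by $O(\kappa)\|v\|^2$. For small $\kappa$, the estimate therefore holds in the weighted norm too, as one sees by first truncating the weight.

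Now $\partial_z^kv$ solves the same equation with zero boundary value and source $-kr^2f^{-2}\partial_z^{k-1}v$. The factor $r^2$ is absorbed by decreasing $\kappa$. By induction, every $\partial_z^kv$ is bounded in a weighted norm, uniformly in $z$ and polynomially in $\ell$. Hence each has a limit as $z\to0$. Continuing the solution to the upper half of the $r$ plane and to its boundary defines $\phi^+$ and proves (P1).

\subsection{Behavior at infinity}

We use a standard fact on irregular singular points of rank one (Ref.~\cite{Olver}, Chap.~7). A solution that is recessive in a sector of opening $\pi$ is unique up to a factor, and keeps its asymptotic form in the open concentric sector of opening $3\pi$.

Let $p=z^{1/2}$. On our ray, $\arg(pr)\in[\pi/12,3\pi/4]$. Therefore
\begin{equation}\label{asym}
\phi^+\sim\text{const}\times e^{ipr}\,r^{iM(2\omega^2-\mu^2)/p},\qquad -\pi<\arg(pr)<2\pi .
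\end{equation}
For $0\le\arg z\le\pi/6$ this is the behavior that defines $\pup$. At $z=0$, the same fact in the variable $\sqrt r$ gives $\phi^+\sim\text{const}\times r^{1/4}e^{2i\mu\sqrt{2Mr}}$ on the positive axis, so $J[\phi^+]>0$. This proves (P2).

For $\arg z=-\pi$ we have $p=-ik$. Equation~(\ref{asym}) becomes $\phi^+\sim c_0\,e^{kr}(re^{-i\pi})^{-\nu}$ for $0\le\arg r\le\pi$. Thus $\phi^+$ is recessive as $r\to-\infty$, where the equation has real coefficients. Choose $r_1<0$ at which $\phi^+\neq0$ for $z=0$, and normalize $\phi^+(r_1)=1$ for small $|z|$. By uniqueness, $\phi^+$ is then real on the negative axis for $z\le0$, so $c_0$ is real. Setting $\arg r=0$ gives (P3).

\subsection{Bound on the greybody factor}

At $\omega=\mu$, write $\phi^+=A_1\overline{\pin}+A_2\pin$, so that $|\gamma|=|A_2/A_1|$. We compute the flux of $\phi^+$ on the interval $0<r<2M$ in two ways.

Passing above $r=2M$ adds $2\pi iM$ to $r_*$. The flux is therefore
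\[
\mu\left(|A_1|^2e^{-4\pi M\mu}-|A_2|^2e^{4\pi M\mu}\right).
\]
Near $r=0$, $\phi^+/r=c_1+c_2\ln(-r)+O(r\ln|r|)$, and $c_1$, $c_2$ are real because $\phi^+$ is real for $r<0$. Passing above the origin turns $\ln(-r)$ into $\ln r-i\pi$. The flux $f\im(\bar\phi^+\partial_r\phi^+)$ is therefore $-2\pi Mc_2^2\le0$. Comparing the two expressions gives $|\gamma|\ge e^{-4\pi M\mu}$, which is the upper bound in Eq.~(\ref{grey}).

\subsection{Two other contours}

For real $|\omega|\le\mu-x_0$ and large $\ell$, Eq.~(\ref{coercive}) holds on the real contour $\alpha=0$. The bounds above then apply to $\pup$ itself.

For fixed $\ell$ and $z\to+\infty$, let $\alpha$ grow from the initial point and stop at $\pi/4$. The last term of Eq.~(\ref{U}) dominates, and both coefficients of $B$ have arguments in $[-\pi+c,0]$. Thus Eq.~(\ref{coercive}) holds again, and $\Lup$ and its derivatives grow at most polynomially in $\omega$. By Eqs.~(\ref{H}) and (\ref{unit}), so do the derivatives of $H$.

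\section{Estimates for large angular momentum}
\label{appB}

In Appendixes~\ref{appB} and \ref{appC}, $\ell$ is large, $\omega$ is bounded, and $x_0$ and all constants are independent of $\ell$ and $m$. On a compact interval of $(2M,\infty)$, Eq.~(\ref{RW}) has the Liouville-Green solutions $V^{-1/4}\exp(\pm\int\sqrt V\,dr_*)[1+O(1/\ell)]$ (Ref.~\cite{Olver}, Chap.~6).

Let $|\im\omega|\le1/8M$. Fix a large $V_0$, and let $r_\ell$ be the smallest radius at which $V=V_0$. As $\ell\to\infty$, the potential to the left of $r_\ell$ tends to a pure exponential in $r_*$. By Eq.~(\ref{volterra}), $\hat\phi$ is bounded there and
\[
\hat\phi(r_\ell)\to\Gamma(1-4iM\omega)\,(2M\sqrt{V_0})^{4iM\omega}\,I_{-4iM\omega}(4M\sqrt{V_0}),
\]
with a corresponding limit for the derivative. For large $V_0$, this limit is nonzero and $\re\Lin(r_\ell)>0$.

From $r_\ell$ to any fixed radius we have $V\geq V_0>|\omega|^2$, and the Riccati equation gives
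\[
(\re\Lin)'\ge\re(V-\omega^2)-(\re\Lin)^2 .
\]
So $\re\Lin$ stays positive and $|\pin|$ increases. It follows that $\pin$ is dominated by the growing Liouville-Green solution.

For $\phi^+$, integration by parts gives $B(v,v)=-v_\xi(r_0)$. The argument of $B(v,v)$ stays away from $\pi$, so at $r_0$ the growing component is at most comparable to the decreasing one. At smaller radii the decreasing one dominates. Since $r_0$ is arbitrary,
\begin{equation}\label{L}
\Lin=\sqrt V\,[1+O(1/\ell)],\qquad L^+=-\sqrt V\,[1+O(1/\ell)]
\end{equation}
on compact intervals, for $z$ in the sector of (P1). The $\omega$ derivatives of $L^+(r)$ are polynomially bounded in $\ell$, by Appendix~\ref{appA} with $r_0=r$. Both statements on $L^+$ also hold for $\Lup$ when $|\omega|\le\mu-x_0$.

We have $\sqrt V\,dr_*\ge\ell\,dr/r$, $\int_{r_\ell}^r\sqrt V\,dr_*=O(\ell)$ and $r_*(r_\ell)=O(\ln\ell)$. Together with Gronwall's inequality for $(\phi,\phi'/\sqrt V)$, this gives, for $2M<r'\le6M<r<R$,
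\begin{equation}\label{growth}
\left|\frac{\hat\phi(r')}{\pin(r)}\right|\le\ell^C\left(\frac{6M}r\right)^{\ell},\qquad
\left|\frac{\pin(r)}{\pin(R)}\right|\le C_R\left(\frac rR\right)^\ell,\qquad
|\pin(r)|\le e^{C\ell}.
\end{equation}
Cauchy's inequalities give the same bounds for $\omega$ derivatives on the real axis. There we also have $|\pin|\ge c$ beyond $r_\ell$.

\section{Summation over multipoles}
\label{appC}

\subsection{Proof of the mean-square law}

For a single mode, insert Eq.~(\ref{tail}) into $t^{2/3}\int_t^\infty|\phi^\chi_{\ell m}|^2$. The cross terms oscillate and tend to zero. The diagonal terms, with $|a|=\mathcal T_\ell/2\mu$ and with $m$ and $-m$ combined, give the summand of Eq.~(\ref{mean}). By dominated convergence, it remains to prove that
\begin{equation}\label{dom}
\int_t^\infty|\phi^\chi_{\ell m}|^2\,dt'\le Ce^{-c\ell}\,t^{-2/3}\qquad(t\ge2).
\end{equation}

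\emph{The smooth part.} By Eqs.~(\ref{H}), (\ref{L}) and (\ref{growth}), $\chi H^s\hat\phi(r_p)$ and its first two $\omega$ derivatives are $O(e^{-c\ell})$. The smooth part of the waveform is therefore at most
\[
Ce^{-c\ell}\int d\tau\,(1+|t-u|)^{-2}\le Ce^{-c\ell}/t,
\]
which is enough.

It remains to treat $F=\chi_1DZ_{\ell m}$. Its support avoids all multiples of $\Omega$. Integration by parts in Eq.~(\ref{Z}) thus gives $|Z_{\ell m}|+|\partial_\omega Z_{\ell m}|\le e^{C\ell}$ there. By Eq.~(\ref{unit}), $|D|\le e^{C\ell}$.

\emph{Variation of $F$.} With $\Lup(r)=\cot\theta$,
\[
H=\frac{\sin\theta}{(\pin)'\sin\theta-\pin\cos\theta}.
\]
Since $J[\pin]=-\omega$, the denominator has modulus at least $\omega(|\pin|^2+|(\pin)'|^2)^{-1/2}\geq e^{-C\ell}$. Hence $|\partial_\omega H|\le e^{C\ell}(1+|\partial_\omega\theta|)$.

By Sturm's theory, $\theta$ is monotonic in $\omega$ and moves by $\pi$ for each new node of $\pup$ beyond $r$. For $x\ge\epsilon$, all nodes lie at radii below $C/\epsilon$. Moreover, $\omega^2-V\le2M\mu^2/r$ for every $\ell$. The comparison theorem, applied on dyadic intervals, allows at most $C\epsilon^{-1/2}$ nodes. So there is a constant $C_1$ such that
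\begin{equation}\label{var}
\sup|F|\le e^{C_1\ell},\qquad
\int_{x\ge\epsilon}|\partial_\omega F|\,d\omega\le e^{C_1\ell}\epsilon^{-1/2}.
\end{equation}

\emph{Size of $F$ on average.} Fix $R>r$. Let $g=(\Lin-\Lup)^{-1}$ and $g^+=(\Lin-L^+)^{-1}$, both evaluated at $R$. By Eq.~(\ref{L}), $|g^+|\le1$. As a function of the radius, $D$ solves Eq.~(\ref{RW}) and has zero Wronskian with $\pin$. Therefore
\begin{equation}
D=\frac{\pin(r)}{\pin(R)^2}\,(g-g^+),\qquad |D|\le C_R\,(r/R)^{2\ell}\,(1+|g|).
\end{equation}

We now use Kolmogorov's classical argument. The function $g$ is a diagonal value of the resolvent of $-d^2/dr_*^2+V$, so $\im g>0$ for $\im z>0$. Hence $\re(e^{-i\pi/4}\sqrt g)$ is a positive harmonic function, and it is at least $|g|^{1/2}/\sqrt2$. Its value at $z=\epsilon e^{i\pi/6}$ dominates the Poisson integral of its boundary values. At that point $g=g^+$, by (P2). Thus $\int_{-\epsilon}^0|g|^{1/2}dz\le C\epsilon$ for small $\epsilon$.

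Next, $|F|^2\le e^{C\ell}|D|^{1/2}$ with $C$ independent of $R$. For any $K$, we can therefore choose $R$ so that
\begin{equation}\label{small}
\int_{x<\epsilon}|F|^2\,d\omega\le C_K\,e^{-K\ell}\,\epsilon
\end{equation}
for all $\epsilon>0$ and all large $\ell$.

\emph{Conclusion.} For $0<h\le\epsilon$, use Eq.~(\ref{small}) where $x<2\epsilon$ and Eq.~(\ref{var}) elsewhere:
\begin{equation}
\int|F(\omega+h)-F(\omega)|^2d\omega\le C\left(e^{-K\ell}\epsilon+e^{2C_1\ell}\,h\,\epsilon^{-1/2}\right).
\end{equation}
For $h\le1$, take $K=4C_1+3$ and $\epsilon=e^{(4C_1+2)\ell}h^{2/3}$. The right-hand side is then $O(e^{-\ell}h^{2/3})$. By Plancherel's theorem, the left-hand side equals $2\pi\int|e^{iht'}-1|^2\,|\psi_{\ell m}(t')|^2dt'$. The average of $|e^{iht'}-1|^2$ over $0<h<2/t$ is at least $1$ when $t'\ge t$. This proves Eq.~(\ref{dom}), and hence Eq.~(\ref{mean}) with a finite limit.

\subsection{Failure of the pointwise law}

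\emph{A lower bound for each mode.} Up to a prefactor, $t^{5/6}$ times the series in Eq.~(\ref{tail}) is $\sum_j\beta_je^{ij^{2/3}T}$, with $\beta_j=j^{1/3}\gamma^{j-1}$ and $T\propto t^{1/3}$. Write $j=j_0d^3$ with $j_0$ cube-free. The series becomes
\[
\sum_{j_0}Q_{j_0}(j_0^{2/3}T),\qquad Q_{j_0}(\theta)=\sum_{d\geq1}\beta_{j_0d^3}\,e^{id^2\theta}.
\]
Averaging $\re Q_{j_0}$ against the nonnegative weight $1+\cos(\theta+\arg\beta_{j_0})$ shows that $\max\re Q_{j_0}\ge|\beta_{j_0}|/2$.

The cube roots of distinct cube-free integers are linearly independent over the rationals \cite{Besicovitch}, and hence so are the numbers $j_0^{2/3}$. By Kronecker's theorem, any finite set of these maxima is approached simultaneously at arbitrarily late times. The upper limit of the modulus of the series is therefore at least
\[
\frac12\sum_{j_0}|\beta_{j_0}|\ge c\,\mathcal T_\ell^{-4/3},
\]
since the cube-free integers have positive density. The term $\bar\psi_{\ell,-m}$ oscillates as $e^{+i\mu t}$ and cannot cancel $\psi_{\ell m}$ over a whole period. Thus
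\begin{equation}\label{lower}
\limsup_{t\to\infty}t^{5/6}|\phi_{\ell m}|\ge c\,\mathcal T_\ell^{-1/3}\,|\pin_\mu(r)Z_{\ell m}(\mu)|\ge c\,|\pin_\mu(r)Z_{\ell m}(\mu)| .
\end{equation}

\emph{The numbers $Z_{\ell m}(\mu)$ are unbounded.} Suppose they were bounded. At $\omega=\mu$, let $G^+(r',r'')=-\pin(r_<)\phi^+(r_>)/W_+$, and define
\[
X_{\ell m}(r')=q\,\bar Y_{\ell m}(\tfrac\pi2,0)\int\frac{d\tau}{r_p}\,G^+(r',r_p)\,e^{i(\mu t_p-m\varphi_p)}
+Z_{\ell m}(\mu)\,\frac{\phi^+(r')}{W_+}.
\]
This vanishes for $r'>6M$. For $r'$ in a compact interval, Appendix~\ref{appB} shows that $G^+$ and $\phi^+/W_+$ are bounded, and that $\partial_{r_p}G^+=O(\ell)$ near the ISCO. Since $|\mu-m\Omega|\ge c$, one integration by parts in $t$ bounds $X_{\ell m}$ by a power of $\ell$.

Hence $X=\sum X_{\ell m}Y_{\ell m}/r'$ is a distribution on the exterior region. It solves the Klein-Gordon equation at frequency $\mu$, which is elliptic with analytic coefficients. Its source is supported on the closure of the spiral traced by the particle, and is a nonzero line density near any point of the spiral.

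The complement of that closure is connected, and $X$ is analytic there. So $X$ vanishes on it. Near a point of the spiral, $X$ is then a finite sum of transverse derivatives of a delta function on the curve. A second-order elliptic operator raises the highest transverse order by exactly two, so it cannot map $X$ to a nonzero line density. This is a contradiction.

Since $|\pin_\mu(r)|\geq c$, Eq.~(\ref{lower}) now gives Eq.~(\ref{unb}). The limit in Eq.~(\ref{mean}) is positive because some $Z_{\ell m}(\mu)$ is nonzero.

\emph{Cauchy data.} Take $\phi_{\ell0}=0$ and $\partial_t\phi_{\ell0}=\chi_3\overline{\pin_\mu}$ at $t=0$, where $\chi_3\ge0$ is a fixed bump function supported in $4M<r<5M$. The solution is Eq.~(\ref{wave}) with the Schwartz function
\[
Z(\omega)=\int dr_*\,\chi_3\,\overline{\pin_\mu}\,\pin_\omega,\qquad Z(\mu)\ge c .
\]
Each Sobolev norm of the data is at most $\ell^C|\pin_\mu(6M)|$. The right-hand side of Eq.~(\ref{lower}) is at least $c\,(r/6M)^\ell|\pin_\mu(6M)|$. The ratio diverges with $\ell$, so no Sobolev norm of compactly supported data controls $\sup_t t^{5/6}|\Phi|$.

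\end{document}
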